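\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CF}{\mathcal{Z}_{\omega}}
\newcommand{\Sk}{\mathcal{S}_{\omega}^{\mathbb{C}^*,\sigma}(\hat{\Sigma})}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xab}{\mathcal{X}^{\sigma}}
\newcommand{\NA}{\mathcal{NA}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notations}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

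\begin{document}

\title{The balanced Chekhov--Fock algebra and non-abelianization through the corners of a triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Korinman and Quesney on the balanced Chekhov--Fock algebra. These identify it with an abelian skein algebra, classify its simple modules at odd roots of unity, and show that the non-abelianization map is birational onto the relative $\SL_2$ character variety. The classification follows from one identity between integer weights placed at the corners of the triangulation. Birationality follows by placing eigenlines at the same corners and counting dimensions.
\end{abstract}

\maketitle

\section{Introduction}

\par\textbf{Quantum tori, skein algebras and character varieties}
\vspace{2mm}

Let $\Sigma$ be a compact oriented surface and $\mathcal{P}\subset\Sigma$ a finite set of punctures meeting every boundary component. As in \cite{KQ}, we call the surface \emph{closed} when $\partial\Sigma=\emptyset$. Fix a triangulation $\Delta$ with vertex set $\mathcal{P}$.

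The \emph{balanced Chekhov--Fock algebra} $\CF=\CF(\Sigma,\Delta)$ is the quantum torus that receives the quantum trace of Bonahon and Wong \cite{BW11}. For closed surfaces, its simple modules at odd roots of unity were classified in \cite{BW17}, following Bonahon and Liu \cite{BL}. Korinman and Quesney \cite{KQ} treated arbitrary surfaces by means of a double cover $\hat\Sigma\to\Sigma$ with involution $\sigma$. To this cover they attach an equivariant $\C^*$ skein algebra $\Sk$ and an equivariant $\C^*$ character variety $\Xab$. The classical limit of the quantum trace then becomes a map $\NA:\Xab\to\X$ to the $\SL_2$ character variety, analogous to the non-abelianization of \cite{GMN}.

\vspace{4mm}
\par\textbf{Main results of the paper}
\vspace{2mm}

We reprove the three theorems and the corollary stated in the introduction of \cite{KQ}. No result of that paper is used. Definitions are recalled in the text.

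\begin{theorem}\label{thm1}
Let $\mathcal{R}$ be a commutative ring and $\omega\in\mathcal{R}^\times$. Every leaf labeling of $\hat\Sigma$ determines an isomorphism of $\mathcal{R}$-algebras $\Phi:\CF\to\Sk$.
\end{theorem}

Let $J$ be the set consisting of the inner punctures and the boundary components. Each $j\in J$ defines a class $\hat\gamma_j$ in $\hat\Sigma$, made of the lifts of small loops or arcs around the punctures of $j$.

\begin{theorem}\label{thm2}
Let $\omega\in\C$ be a root of unity of odd order $N>1$. Every $\CF$-module on which the center acts diagonalizably is semi-simple. Suppose that $\Sigma$ is connected, of genus $g$, with $s$ punctures and $n_\partial$ boundary components. Then every simple module has dimension $N^{3g-3+s+n_\partial}$, and the isomorphism classes of simple modules are in bijection with the following data:
\begin{enumerate}
\item a point $t\in\Xab$, the abelian classical shadow;
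\item for each $j\in J$, an $N$-th root $h_j$ of the holonomy of $t$ along $\hat\gamma_j$.
\end{enumerate}
\end{theorem}

The first sentence is how the word ``semi-simple'' in \cite{KQ} has to be read; see Remark \ref{rem:ss}.

\begin{corollary}\label{cor}
In the connected case of Theorem \ref{thm2}, a local representation with shadow $t$ and central charge $h_C$ is the direct sum of the simple modules with shadow $t$ and $\prod_j h_j=h_C$, each taken $N^g$ times.
\end{corollary}

For closed $\Sigma$, prescribing the traces $c(p)$ around the punctures defines the relative character variety $\X(c)\subset\X$. A choice $\hat c$ of corresponding eigenvalues defines a subvariety $\Xab(\hat c)\subset\Xab$.

\begin{theorem}\label{thm3}
Suppose that $\Sigma$ is closed and connected, and that $c(p)\neq\pm2$ for all $p\in\mathcal{P}$. Then $\NA:\Xab(\hat c)\to\X(c)$ is a birational symplectomorphism.
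\end{theorem}

The map $\Phi$ is that of \cite{KQ}, and it rests on the train track weights of \cite{BW17}. The description of the abelian skein algebra by homology is due to Gelca and Uribe \cite{GU} for closed surfaces. The saving in Theorem \ref{thm1} is modest: a single system of cuts gives both the basis of the skein algebra and its identification with the balanced monomials.

The main saving is in Theorem \ref{thm2}. Its proof in \cite{KQ} classifies surfaces with involution, splits them into five kinds of pieces, compares the algebras by Mayer--Vietoris and Morita arguments, and builds the simple modules of the pieces. We replace all of this by the identity \eqref{eq:key}. Related centers have been computed from a triangulation by Frohman, Kania-Bartoszynska and L\^e \cite{FKL}, Karuo and Wang \cite{KW}, Wang \cite{Wang}, and Huang and Wang \cite{HW}. The idea of testing centrality edge by edge and then going around the punctures is not ours; it appears, for instance, in the treatment of closed surfaces for $\SL_n$ in \cite{Wang}. The identity \eqref{eq:key} treats inner punctures and boundary components together, for every triangulation, and gives the center and the dimension at once. For closed surfaces, Corollary \ref{cor} is due to Toulisse \cite{Tou}, and Garoufalidis and Yu \cite{GY} obtain such a decomposition through the Kashaev algebra. We get it by taking a trace.

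The proof of Theorem \ref{thm3} in \cite{KQ} passes to $\mathrm{PSL}_2$, quotes the parametrization of pleated surfaces by shear-bend coordinates, and takes the irreducibility of $\X(c)$ for granted. We work directly in $\SL_2$, with the matrices of Fock \cite{Fock} and the framings of Fock and Goncharov \cite{FG}. Apart from textbook facts, we quote only the two results needed to define $\NA$. In particular the irreducibility of $\X(c)$, known from Whang \cite{Whang}, comes out of the proof.

\vspace{4mm}
\par\textbf{Organisation of the paper}
\vspace{2mm}

Section \ref{sec2} proves Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor}. Section \ref{sec3} proves Theorem \ref{thm3}.

\begin{notation}
We view $\Sigma$ as glued from disjoint triangles, with self-folding allowed. The sets of edges and faces are $E$ and $F$. \emph{Sides} and \emph{corners} are those of the triangles before gluing.

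In each face, number the sides $a_0,a_1,a_2$ clockwise, with indices in $\Z/3\Z$, and let $x_i$ be the corner between $a_i$ and $a_{i+1}$. A side $a$ runs clockwise from a corner $a^-$ to a corner $a^+$, so $a_i^-=x_{i-1}$ and $a_i^+=x_i$. Let $\bar a$ be the side glued to $a$, with $\bar a=a$ if $a$ lies on $\partial\Sigma$. The formula
$$\theta(a^-)=\bar a^{\,+}$$
defines a permutation $\theta$ of the corners. It turns around a puncture, and on meeting a boundary side it follows that side to the next puncture. Hence \emph{the cycles of $\theta$ are indexed by $J$}.
\end{notation}

\section{Equivariant $\C^*$ skein algebras and balanced Chekhov--Fock algebras}\label{sec2}

\subsection{The double covering}

Slit two copies of $\Sigma$ along the graph dual to $\Delta$ and reglue them crosswise. The result is the cover $\hat\Sigma$, branched over the center of each face. A face lifts to a hexagon, on which $\sigma$ is the half-turn. A \emph{leaf labeling} assigns $1$ or $2$ to each lifted puncture, so that the labels alternate around every hexagon. Let $\hat\Sigma^\circ$ be $\hat\Sigma$ minus its punctures and branch points, and set
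$$H=\mathrm{H}_1(\hat\Sigma^\circ,\partial\hat\Sigma^\circ;\Z),\qquad H^\sigma=\{\alpha\in H:\sigma_*\alpha=-\alpha\},\qquad \Xab=\Hom(H^\sigma,\C^*).$$

The six segments from the center of a hexagon to its vertices are its \emph{spokes}. The spokes cut $\hat\Sigma^\circ$ into discs, called \emph{cells}, one around each lifted edge. The surface retracts onto the graph with a vertex on each lifted edge and an edge across each spoke, and each boundary arc retracts to a vertex. So a class in $H$ is the same thing as an integer \emph{flux} through each spoke, with zero total flux out of every cell around an inner edge.

\subsection{Equivariant $\C^*$ skein algebras}

Consider oriented framed tangles in $\hat\Sigma^\circ\times(0,1)$, up to isotopies that preserve the order of the heights of the endpoints on each boundary arc. Equal heights are allowed. We draw tangles as diagrams with vertical framing. For an endpoint $u$, let $h(u)$ be its height, and let $\varepsilon(u)$ be $1$ if the strand is outgoing and $-1$ otherwise. For a diagram $D$, put
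$$w(D)=\sum_{\text{crossings}}\mathrm{sign}\;+\;\frac12\sum_{u<v}\varepsilon(u)\varepsilon(v)\operatorname{sgn}\big(h(v)-h(u)\big).$$
The second sum is over pairs of endpoints on the same boundary arc, ordered by the boundary orientation. A diagram is \emph{level} if its endpoints on each boundary arc have equal heights. It is \emph{flat} if it is level and has no crossing.

\begin{definition}
The $\C^*$ \emph{skein algebra} is spanned over $\mathcal{R}'=\mathcal{R}[\omega^{1/2}]$ by tangles, multiplied by stacking the first above the second, with the following relations.
\begin{enumerate}
\item[(S1)] A crossing of sign $\pm1$ equals $\omega^{\pm1}$ times its oriented smoothing, and a trivial circle may be erased.
\item[(S2)] If $D$ and $D'$ differ only in the heights of their endpoints, then $D=\omega^{w(D)-w(D')}D'$.
\item[(S3)] Two neighbouring endpoints with equal heights and opposite orientations may be joined and pulled off the boundary.
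\end{enumerate}
The \emph{equivariant} skein algebra $\Sk$ is the $\mathcal{R}$-span of the level diagrams $D$ such that $\sigma(D)$ is $D$ with its orientation reversed.
\end{definition}

Relation (S2) is the closed form of the height relations of \cite{KQ}, which give a factor $\omega^{\pm1/2}$ for each pair of endpoints.

\begin{lemma}\label{lem:basis}
All flat diagrams of class $\alpha\in H$ define the same skein $X_\alpha$. The $X_\alpha$ form an $\mathcal{R}'$-basis of the $\C^*$ skein algebra, and a diagram $D$ of class $[D]$ equals $\omega^{w(D)}X_{[D]}$.
\end{lemma}

\begin{proof}
The number $w$ is invariant under the framed Reidemeister moves. When two endpoints of different heights pass each other, the change in their term cancels the sign of the new crossing. In (S3), the two endpoints contribute nothing as a pair, and they contribute opposite amounts with any third endpoint. Hence $D\mapsto\omega^{w(D)}[D]\in\mathcal{R}'[H]$ respects isotopy and all the relations. So flat diagrams in distinct classes are linearly independent. By (S1) and (S2), any $D$ is $\omega^{w(D)}$ times a flat diagram of the same class.

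It remains to compare two homologous flat diagrams. Two adjacent strands with opposite directions can be reconnected by a saddle move: push one over the other, smooth the two crossings, whose signs are opposite, and erase the circle. Using saddle moves and (S3), cancel neighbouring points of opposite signs on every spoke and every boundary arc. The remaining signed points are determined by the homology class, so we may assume that they are the same for both diagrams.

On the boundary of a cell, as many of these points enter as leave. If there are any, two consecutive ones have opposite signs, and a saddle move makes them the ends of a small arc. Do this in both diagrams, continue with the other points, and erase the circles. The two diagrams now coincide.
\end{proof}

For flat diagrams $D,D'$ in general position, of classes $\alpha,\beta$, the \emph{relative intersection form} is $(\alpha,\beta)=w(DD')$. Lemma \ref{lem:basis} gives
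\begin{equation}\label{eq:prod}
X_\alpha X_\beta=\omega^{(\alpha,\beta)}X_{\alpha+\beta}.
\end{equation}
Taking $\omega$ to be an indeterminate shows that $(\alpha,\beta)$ depends only on the classes. It is skew-symmetric and bilinear, because it is a signed count of crossings and pairs of endpoints between $D$ and $D'$.

\subsection{The balanced Chekhov--Fock algebra}

For $k\in\Z^E$ and a side $a$, write $k(a)$ for the value of $k$ on the edge of $a$. Let $\delta_e$ be the standard basis of $\Z^E$.

\begin{definition}
Let $K\subset\Z^E$ be the lattice of those $k$ for which $k(a_0)+k(a_1)+k(a_2)$ is even in every face. The Weil--Petersson form on $\Z^E$ is
$$\langle k,l\rangle=\sum_{\text{faces}}\ \sum_{i}\big(k(a_i)\,l(a_{i+1})-k(a_{i+1})\,l(a_i)\big).$$
The algebra $\CF$ has an $\mathcal{R}$-basis $(Z^k)_{k\in K}$, with product $Z^kZ^l=\omega^{\langle k,l\rangle}Z^{k+l}$.
\end{definition}

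The \emph{corner weights} of $k\in K$ are the integers $\phi_k(x_i)=\frac12\big(k(a_i)+k(a_{i+1})-k(a_{i+2})\big)$. They satisfy $k(a)=\phi_k(a^-)+\phi_k(a^+)$. Thus $k\mapsto\phi_k$ identifies $K$ with the group of integer functions $\phi$ on the corners that obey the \emph{switch condition}
\begin{equation}\label{eq:switch}
\phi(a^-)+\phi(a^+)=\phi(\bar a^{\,-})+\phi(\bar a^{\,+})\qquad\text{for every side }a.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Co-orient each spoke counterclockwise around its puncture if that puncture has label $1$, and clockwise otherwise. Since $\sigma$ exchanges the labels, it reverses these co-orientations. So a class lies in $H^\sigma$ exactly when it has the same flux $\phi(x)$ through the two spokes above each corner $x$. The spokes of a cell are all co-oriented in the same direction across its edge, so conservation of flux is \eqref{eq:switch}. This gives an isomorphism $k\mapsto\alpha_k$ from $K$ to $H^\sigma$.

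Each $\alpha_k$ is represented by a flat diagram reversed by $\sigma$. Indeed, place the required signed points symmetrically on the spokes and boundary arcs, join them in one cell above each edge, and use $\sigma$ to fill the other cell. Conversely, a level diagram reversed by $\sigma$ has its class in $H^\sigma$, and its $w$ is an integer. By Lemma \ref{lem:basis}, the map $\Phi(Z^k)=X_{\alpha_k}$ is therefore an $\mathcal{R}$-linear isomorphism onto $\Sk$.

By \eqref{eq:prod}, it remains to show that $(\alpha_k,\alpha_l)=\langle k,l\rangle$. Cut along the inner lifted edges. A pair of points on such an edge acquires opposite contributions on its two sides, so $(\alpha_k,\alpha_l)$ is a sum over the hexagons. We may thus assume that $\Sigma$ is a triangle. Then $K$ has the basis $\kappa_i=\delta_{a_i}+\delta_{a_{i+1}}$, and $\langle\kappa_i,\kappa_{i+1}\rangle=1-1+1=1$.

The class $\alpha_{\kappa_i}$ consists of the two arcs cutting off the vertices above $x_i$. The arcs of $\alpha_{\kappa_i}$ and $\alpha_{\kappa_{i+1}}$ are disjoint, and they share only the two lifts of $a_{i+1}$. On each lift the two endpoints have the same $\varepsilon$, and that of $\alpha_{\kappa_i}$ comes later in the boundary orientation. Hence $(\alpha_{\kappa_i},\alpha_{\kappa_{i+1}})=\frac12+\frac12=1$.
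\end{proof}

From now on $\mathcal{R}=\C$, and we identify $\Xab$ with $\Hom(K,\C^*)$.

\subsection{Irreducible and local representations at odd roots of unity}

For $j\in J$, the indicator function of the corresponding cycle of $\theta$ satisfies \eqref{eq:switch}. Let $k_j\in K$ be the vector with these corner weights. Then $k_j(e)$ is the number of ends of $e$ on $j$, and $\alpha_{k_j}$ is the class $\hat\gamma_j$ of the introduction.

\begin{lemma}\label{lem:key}
Let $N$ be odd or zero, and let $K_0=\{k\in K:\langle k,l\rangle\in N\Z\text{ for all }l\in K\}$. Then
$$K_0=NK+\sum_{j\in J}\Z k_j,$$
and $K_0/NK$ is a free $\Z/N\Z$-module with basis $(k_j)_{j\in J}$.
\end{lemma}

\begin{proof}
Let $k\in K$ and $\phi=\phi_k$. A side $a=a_i$ lying on the edge $e$ contributes
$$k(a_{i-1})-k(a_{i+1})=\phi(a^-)-\phi(a^+)$$
to $\langle k,\delta_e\rangle$. If $e$ is an inner edge, add the contribution of $\bar a$ and apply \eqref{eq:switch}. In both cases we obtain
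\begin{equation}\label{eq:key}
\langle k,\delta_e\rangle=m_e\big(\phi(a^-)-\phi(\theta a^-)\big),\qquad
m_e=\begin{cases}2&\text{if $e$ is an inner edge,}\\ 1&\text{if $e$ is a boundary edge.}\end{cases}
\end{equation}
Since $2\delta_e\in K$, it follows that $k\in K_0$ if and only if $\phi_k$ is constant modulo $N$ on each cycle of $\theta$. Moreover, $k\in NK$ if and only if $\phi_k$ vanishes modulo $N$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Conjugation by $Z^l$ multiplies $Z^k$ by $\omega^{2\langle l,k\rangle}$. So the center is spanned by the $Z^k$ with $k\in K_0$. As $\omega^N=1$, it is the group algebra $\C[K_0]$. By Lemma \ref{lem:key}, a character $\chi$ of $K_0$ amounts to a point $t\in\Xab$, given by $t(k)=\chi(Nk)$, together with arbitrary $N$-th roots $h_j=\chi(k_j)$ of the numbers $t(k_j)$.

The rest is the standard argument for quantum tori. Let $\mathcal{A}_\chi$ be the quotient of $\CF$ by the relations $Z^k=\chi(k)$ for $k\in K_0$. It has a basis of invertible monomials indexed by $K/K_0$, including $1$. Averaging the conjugates of an element by these monomials extracts its coefficient of $1$. A nonzero two-sided ideal contains an element for which this coefficient is nonzero, so it contains $1$. Hence $\mathcal{A}_\chi$ is simple, and it is the algebra of $d\times d$ matrices with $d^2=[K:K_0]=N^{|E|-|J|}$.

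A module on which the center is diagonalizable is a direct sum of $\mathcal{A}_\chi$-modules, so it is semi-simple. The center acts by scalars on a simple module, by Schur's lemma for complex algebras of countable dimension. So there is exactly one simple module for each $\chi$, and it has dimension $d$.

Finally let $\Sigma$ be connected, with $s_\partial$ boundary punctures, and put $m=2g-2+n_\partial+s$. Euler's formula gives $|E|-|F|=m$, and counting sides gives $3|F|=2|E|-s_\partial$. Therefore
\begin{equation}\label{eq:count}
|E|=3m-s_\partial,\qquad |F|=2m-s_\partial,\qquad |J|=s-s_\partial+n_\partial,
\end{equation}
and $|E|-|J|=2(3g-3+s+n_\partial)$.
\end{proof}

\begin{remark}\label{rem:ss}
The condition on the center cannot be dropped. If $\mathfrak{m}$ is a maximal ideal of $\C[K_0]$, then $\CF/\mathfrak{m}^2\CF$ is a finite-dimensional module that is not semi-simple.
\end{remark}

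A \emph{local representation} is a tensor product $W=\bigotimes_{\T\in F}W_\T$ of simple modules over the algebras of the faces, on which $Z^k$ acts as $\bigotimes_\T Z^{k|_\T}$. Theorem \ref{thm2} for a triangle gives $\dim W=N^{|F|}$. Put $k_C=\sum_jk_j=(2,\dots,2)$ and $K_1=NK+\Z k_C$. Elements of $K_1$ restrict to central monomials in every face, so they act on $W$ through a character $\chi_1$ of $K_1$. The \emph{shadow} of $W$ is $t(k)=\chi_1(Nk)$, and its \emph{central charge} is $h_C=\chi_1(k_C)$.

\begin{proof}[Proof of Corollary \ref{cor}]
The characters $\chi$ of $K_0$ that extend $\chi_1$ are those with shadow $t$ and $\prod_jh_j=h_C$. There are $[K_0:K_1]=N^{|J|-1}$ of them, and $W$ is the direct sum of their eigenspaces. The projector onto the $\chi$-eigenspace is
$$N^{1-|J|}\sum_{k\in K_0/K_1}\chi(k)^{-1}Z^k.$$
If $k\in K_0\setminus K_1$, then modulo $N$ the function $\phi_k$ is constant on each cycle of $\theta$, but not constant. As $\Sigma$ is connected, it is non-constant on some face $\T$. By Lemma \ref{lem:key} for $\T$, the monomial $Z^{k|_\T}$ is not central. It is then conjugate to a nontrivial multiple of itself, so it has trace zero on $W_\T$. Hence $Z^k$ has trace zero on $W$.

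Thus every projector has trace $N^{|F|+1-|J|}$. Dividing by $d=N^{3g-3+s+n_\partial}$ and using \eqref{eq:count} gives the multiplicity $N^g$.
\end{proof}

\section{Non-abelianization maps}\label{sec3}

In this section $\Sigma$ is closed and connected, so $J=\mathcal{P}$, $|E|=6g-6+3s$ and $|F|=4g-4+2s$.

\subsection{The quantum trace and the non-abelianization map}

Let $\X$ be the $\SL_2(\C)$ character variety of $\Sigma\setminus\mathcal{P}$, with its Goldman bracket, and let $\tau_\gamma$ be the trace function of a curve $\gamma$. The bracket on $\Xab$ is $\{Z^k,Z^l\}=-\frac12\langle k,l\rangle Z^{k+l}$. It is the first-order part of the commutator for $\omega=e^{-\hbar/4}$, and the Kauffman bracket skein algebra $\mathcal{S}_1$ gets its bracket from $\mathcal{S}_\omega$ in the same way. The map $\NA$ is defined by means of the following two results.

\begin{enumerate}
\item[(A)] \cite{Bul,PS,Tur,Bar} A spin structure on $\Sigma\setminus\mathcal{P}$ determines a Poisson isomorphism $\mathcal{S}_1\to\mathcal{O}[\X]$ that sends each simple closed curve $\gamma$ to $\epsilon(\gamma)\tau_\gamma$, for a sign $\epsilon(\gamma)$. In particular these $\tau_\gamma$ generate $\mathcal{O}[\X]$.

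\item[(B)] \cite{BW11} The quantum trace $\Tr_\omega:\mathcal{S}_\omega\to\CF$ is an algebra morphism with coefficients in $\Z[\omega^{\pm1}]$, so $\Tr_1$ is Poisson. Let $\gamma$ be a simple closed curve that crosses the edges $e_1,\dots,e_n$ in turn and never leaves a face by the side through which it entered. In matrix form, the state sum for $\Tr_1$ reads
$$\Tr_1(\gamma)=\tr\prod_{r=1}^n\diag(Z_{e_r},Z_{e_r}^{-1})\,M_r,\qquad
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Here $Z^k=\prod_eZ_e^{k(e)}$. The matrix $M_r$ is $L$ if, after crossing $e_r$, the curve goes from a side $a_i$ to $a_{i+1}$, and it is $R$ if the curve goes to $a_{i-1}$.
\end{enumerate}

\begin{definition}
The \emph{non-abelianization map} is the Poisson morphism $\NA:\Xab\to\X$ such that $\NA^*\tau_\gamma=\epsilon(\gamma)\Tr_1(\gamma)$ for all simple closed curves $\gamma$.
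\end{definition}

Let $\gamma_p$ be the loop around $p$, so that $\Tr_1(\gamma_p)=Z^{k_p}+Z^{-k_p}$. For $c\in\C^{\mathcal{P}}$ and $\lambda\in(\C^*)^{\mathcal{P}}$, set
$$\X(c)=\{\tau_{\gamma_p}=c(p)\text{ for all }p\}\subset\X,\qquad
\Xab_\lambda=\{t:t(k_p)=\lambda_p\text{ for all }p\}\subset\Xab.$$
These are level sets of Casimir functions, hence Poisson subvarieties. By Lemma \ref{lem:key} with $N=0$, the $k_p$ form a basis of the radical of $\langle\cdot,\cdot\rangle$, which is a direct summand of $K$. So $\Xab_\lambda$ is a translate of a torus of dimension $|E|-s=6g-6+2s$, and its bracket is nondegenerate.

A \emph{lift} of $c$ is a choice of numbers $\hat c(p)$ with $\hat c(p)+\hat c(p)^{-1}=c(p)$. We put $\Xab(\hat c)=\Xab_\lambda$ with $\lambda_p=\epsilon(\gamma_p)\hat c(p)$. Then $\NA$ maps $\Xab(\hat c)$ to $\X(c)$.

\begin{remark}
In \cite{KQ} the spin structure is chosen so that every $\epsilon(\gamma_p)$ is $1$. Keeping these signs lets us treat all spin structures.
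\end{remark}

\subsection{Framed connections}

Orient the edges of the dual graph. A \emph{connection} is an element $y\in\SL_2(\C)^E$, where $y_e$ transports row vectors across $e$, from a face $\T$ to a face $\T'$. An element $G\in\SL_2(\C)^F$ acts by the gauge transformation $y_e\mapsto G_\T^{-1}y_eG_{\T'}$. Since $\Sigma\setminus\mathcal{P}$ retracts onto the dual graph, gauge classes are conjugacy classes of representations of its fundamental group.

A \emph{framing} of $y$ is a line $\ell_x\subset\C^2$ at each corner $x$, such that transport across any side $a$ carries $\ell_{a^-}$ to $\ell_{\theta a^-}$. Going once around the cycle of $p$ acts on its lines by a scalar $\mu_p$, the \emph{multiplier}. If the holonomy around each $p$ has eigenvalues $\mu_p^{\pm1}$ with $\mu_p\neq\pm1$, then $y$ has exactly one framing with multipliers $\mu$, given by the eigenlines. A side $a$ is \emph{degenerate} if $\ell_{a^-}=\ell_{a^+}$. In that case so is $\bar a$, and we call their edge degenerate too.

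Set
$$U=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad A(z)=\begin{pmatrix}0&z\\-z^{-1}&0\end{pmatrix},\qquad\text{so that}\quad U^3=1,\quad A(z)^{-1}=-A(z).$$
The \emph{standard lines} of a face are $\ell_{x_i}=\C\,(1,0)U^{-i}$. They are spanned by $(1,0)$, $(1,1)$ and $(0,1)$, so they are distinct. For $z\in(\C^*)^E$, define a connection by
$$y(z)_e=U^iA(z_e)U^{-j}\qquad\text{when $e$ is crossed from the side $a_i$ of $\T$ to the side $a_j$ of $\T'$.}$$
Write $t_z\in\Xab$ for the character $k\mapsto z^k=\prod_ez_e^{k(e)}$. Every point of $\Xab$ has this form.

\begin{lemma}\label{lem:conn}
\begin{enumerate}
\item The trace of $y(z)$ along a simple closed curve $\gamma$ is $\pm\Tr_1(\gamma)(t_z)$, with a sign independent of $z$.
\item The connections framed by the standard lines are exactly the $y(z)$. The multiplier of $y(z)$ at $p$ is $\eta_pz^{-k_p}$, with a sign $\eta_p$ independent of $z$.
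\item Suppose that $t_z,t_{z'}\in\Xab_\lambda$ and that $\lambda_p\neq\pm1$ for all $p$. If $y(z)$ and $y(z')$ are gauge equivalent, then $t_z=t_{z'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to sign and conjugation, the holonomy along $\gamma$ is the product of the matrices $A(z_{e_r})U^{\pm1}$, with exponent $\pm1$ when $\gamma$ goes from $a_i$ to $a_{i\pm1}$. We have $A(z)U=-\diag(z,z^{-1})L$ and $A(z)U^{-1}=\diag(z,z^{-1})R$. Now apply (B).

(2) The matrix $U^i$ carries the standard lines at $a_i^+$ and $a_i^-$ to $\C(1,0)$ and $\C(0,1)$. So the standard lines frame $y$ exactly when every $U^{-i}y_eU^j$ is antidiagonal, that is, equal to some $A(z_e)$. Moreover $(0,1)A(z)^{\pm1}=\mp z^{-1}(1,0)$, and the cycle of $p$ crosses the edge $e$ exactly $k_p(e)$ times.

(3) For both connections, the standard lines are the unique framing with multipliers $\eta_p\lambda_p^{-1}$. A gauge equivalence $G$ therefore fixes three distinct lines in every face, so each $G_\T$ is a sign. Then $z'_e=G_\T G_{\T'}z_e$, and for $k\in K$ we get
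$$z'^{\,k}=z^k\prod_{\T}G_\T^{\,k(a_0)+k(a_1)+k(a_2)}=z^k.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:dim}
Suppose that $(g,s)\neq(0,3)$ and that $\mu_p\neq\pm1$ for all $p$. The connections admitting a framing with multipliers $\mu$ and at least one degenerate edge form a constructible set of dimension less than $3|E|-s$.
\end{lemma}

\begin{proof}
Fix the nonempty set of degenerate edges. We bound the dimension of the variety of pairs (lines, connection). A face has $0$, $1$ or $3$ degenerate sides; let $f_0,f_1,f_3$ count the faces of each kind. The lines depend on
$$3f_0+2f_1+f_3=2|E|-f_1-2f_3$$
parameters, and there are $(f_1+3f_3)/2$ degenerate edges.

Fix the lines and a vector spanning each. Let $b_e\in\C^*$ be the factor by which $y_e$ multiplies the chosen vectors at one end of $e$. At the other end, $\theta$ crosses $e$ in the opposite direction. If $e$ is not degenerate, then $b_e$ determines $y_e$, and since $\det y_e=1$ the factor at the other end is a constant times $b_e$. If $e$ is degenerate, then $y_e$ has one more parameter, and the factor at the other end is a constant times $b_e^{-1}$.

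So the multipliers are constants times monomials in the $b_e$. If $r$ is the rank of their matrix of exponents, prescribing the multipliers lowers the dimension by $r$. The total dimension is thus at most
$$(2|E|-f_1-2f_3)+|E|+\frac{f_1+3f_3}{2}-r\;=\;3|E|-r-\frac{f_1+f_3}{2}.$$

Now $s-r$ is the dimension of the space of vectors $v\in\mathbb{Q}^{\mathcal{P}}$ with $v_p=-v_q$ along each nondegenerate edge $pq$ and $v_p=v_q$ along each degenerate one. By connectedness such a vector is determined by one coordinate. It vanishes if some face has three nondegenerate sides. If $r=s$, we are done, because $f_1+f_3>0$.

Otherwise $r=s-1$ and $f_0=0$. Then $(f_1+f_3)/2=|F|/2=2g-2+s$, which is at least $2$ unless $(g,s)=(1,1)$. In that last case, $r=0$ forces every edge to be degenerate, so the framing is an invariant line. The peripheral holonomy is a commutator and acts trivially on this line, which contradicts $\mu_p\neq1$.
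\end{proof}

\subsection{Colored non-abelianization}

By (A) and Lemma \ref{lem:conn}(1), the character of $y(z)$ depends only on $t_z$. This defines a regular map $\rho:\Xab\to\X$ with $\rho^*\tau_\gamma=\pm\NA^*\tau_\gamma$ for every simple closed curve $\gamma$. Hence \emph{$\rho$ and $\NA$ have the same fibres}, and we will not need to determine the signs.

\begin{proposition}\label{prop}
Suppose that $(g,s)\neq(0,3)$ and that $\lambda_p\neq\pm1$ for all $p$. Put $c'(p)=\eta_p(\lambda_p+\lambda_p^{-1})$. Then $\rho(\Xab_\lambda)$ is dense in $\X(c')$, and $\rho$ is injective on a nonempty open subset of $\Xab_\lambda$.
\end{proposition}

\begin{proof}
Let $\mu_p=\eta_p\lambda_p^{-1}$, and let $Y$ be the variety of connections with peripheral traces $c'$. It maps onto $\X(c')$, and it is nonempty because it contains $y(z)$ whenever $t_z\in\Xab_\lambda$. It is cut out of $\SL_2(\C)^E$ by $s$ equations, so all its components have dimension at least $3|E|-s$.

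The invariant line of a reducible connection in $Y$ is a framing with every edge degenerate. Its multipliers are $\mu_p^{\pm1}$, which leaves finitely many possibilities. By Lemma \ref{lem:dim}, the connections that are irreducible, and whose framing with multipliers $\mu$ has no degenerate edge, are therefore dense in $Y$.

Such a connection has three distinct lines in each face, and a gauge transformation moves them to the standard lines. By Lemma \ref{lem:conn}(2), it is equivalent to some $y(z)$ with $t_z\in\Xab_\lambda$. Hence $\rho(\Xab_\lambda)$ is dense in $\X(c')$ and contains an irreducible character.

Irreducible characters form an open set, and each comes from a single conjugacy class of representations \cite{CS}. By Lemma \ref{lem:conn}(3), $\rho$ is injective on the preimage of this open set in $\Xab_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $(g,s)=(0,3)$, the three peripheral traces are coordinates on $\X\cong\C^3$, and both $\X(c)$ and $\Xab(\hat c)$ are points. Assume that $(g,s)\neq(0,3)$.

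Our $c$ equals $c'$ for a suitable $\lambda$, so Proposition \ref{prop} shows that $\X(c)$ is irreducible of dimension $6g-6+2s$. Since $\NA$ and $\rho$ have the same fibres, the proposition also shows that $\NA$ is injective on a nonempty open subset of $\Xab(\hat c)$. A generically injective morphism between irreducible complex varieties of the same dimension is birational. So $\NA$ restricts to an isomorphism between dense open subsets of $\Xab(\hat c)$ and $\X(c)$. It is Poisson and the bracket of $\Xab(\hat c)$ is nondegenerate, so this isomorphism is a symplectomorphism.
\end{proof}

\begin{thebibliography}{GMN13}

\bibitem[Bar99]{Bar} J. W. Barrett, \emph{Skein spaces and spin structures}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999).

\bibitem[BL07]{BL} F. Bonahon and X. Liu, \emph{Representations of the quantum Teichm\"uller space and invariants of surface diffeomorphisms}, Geom. Topol. \textbf{11} (2007).

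\bibitem[BW11]{BW11} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $\SL_2(\C)$}, Geom. Topol. \textbf{15} (2011).

\bibitem[BW17]{BW17} F. Bonahon and H. Wong, \emph{Representations of the Kauffman bracket skein algebra II: punctured surfaces}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem[Bul97]{Bul} D. Bullock, \emph{Rings of $\SL_2(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{72} (1997).

\bibitem[CS83]{CS} M. Culler and P. B. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983).

\bibitem[Foc97]{Fock} V. V. Fock, \emph{Dual Teichm\"uller spaces}, arXiv:dg-ga/9702018.

\bibitem[FG06]{FG} V. V. Fock and A. B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

\bibitem[FKL19]{FKL} C. Frohman, J. Kania-Bartoszynska and T. L\^e, \emph{Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. \textbf{215} (2019).

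\bibitem[GMN13]{GMN} D. Gaiotto, G. W. Moore and A. Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e \textbf{14} (2013).

\bibitem[GY26]{GY} S. Garoufalidis and T. Yu, \emph{A relation between the Baseilhac--Benedetti and the Bonahon--Liu--Wong--Yang invariants}, arXiv:2601.03554.

\bibitem[GU10]{GU} R. Gelca and A. Uribe, \emph{From classical theta functions to topological quantum field theory}, arXiv:1006.3252.

\bibitem[HW26]{HW} M. Huang and Z. Wang, \emph{Generalized quantum cluster structure of reduced L\^e--Roger--Yang skein algebras and their Frobenius maps}, arXiv:2610.04823.

\bibitem[KW24]{KW} H. Karuo and Z. Wang, \emph{Center of stated $\SL(n)$-skein algebras}, arXiv:2408.12520.

\bibitem[KQ19]{KQ} J. Korinman and A. Quesney, \emph{The quantum trace as a quantum non-abelianization map}, arXiv:1907.01177.

\bibitem[PS00]{PS} J. H. Przytycki and A. S. Sikora, \emph{On skein algebras and $\SL_2(\C)$-character varieties}, Topology \textbf{39} (2000).

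\bibitem[Tou14]{Tou} J. Toulisse, \emph{Irreducible decomposition for local representations of quantum Teichm\"uller space}, arXiv:1404.4938.

\bibitem[Tur91]{Tur} V. G. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991).

\bibitem[Wan25]{Wang} Z. Wang, \emph{Centers and representations of $\SL_n$ quantum Teichm\"uller spaces}, arXiv:2508.19727.

\bibitem[Wha16]{Whang} J. P. Whang, \emph{Global geometry on moduli of local systems for surfaces with boundary}, arXiv:1612.02518.

\end{thebibliography}

\end{document}
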